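# Li's filtration by rescaling the coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that every vertex algebra $V$ has a canonical decreasing filtration whose associated graded space is a vertex Poisson algebra. We give a short proof. After $Y(a,z)$ is replaced by $Y(a,z/t)$, the Rees space of the filtration is the vertex subalgebra generated by $V[t]$. Its generators commute modulo $t$, and Li's Poisson algebra is its classical limit. One further lemma gives Li's theorems on $C_n$-cofiniteness and generating subspaces, with a quadratic bound in place of his exponential one.

## 1. Statements and previous work

Throughout, $V$ is an arbitrary vertex algebra over $\mathbb C$ and $W$ is an arbitrary $V$-module, possibly $V$ itself. No grading is assumed unless stated. Write $Y(u,z)=\sum u_nz^{-n-1}$ and $Du=u_{-2}\mathbf 1$. Besides the vacuum and truncation axioms, we use only the following standard identities [LL]:

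$$[u_m,v_n]=\sum_{i\ge0}\binom mi(u_iv)_{m+n-i},\tag{1}$$

$$(u_mv)_n=\sum_{i\ge0}(-1)^i\binom mi\bigl(u_{m-i}v_{n+i}-(-1)^mv_{m+n-i}u_i\bigr),\tag{2}$$

$$(Du)_n=-n\,u_{n-1},\tag{3}$$

$$u_nv=\sum_{i\ge0}\frac{(-1)^{n+i+1}}{i!}D^i(v_{n+i}u),\tag{4}$$

$$D(u_nv)=(Du)_nv+u_nDv.\tag{5}$$

Identities (1)–(3) hold on every module. All sums are finite on each vector.

A *vertex Poisson algebra* is a unital commutative associative algebra with a derivation $\partial$ and bilinear operations $u_{\{n\}}v$, for $n\ge0$, that vanish for large $n$. These operations must satisfy (1), (3) and (4) for $m,n\ge0$, with $\partial$ in place of $D$, and the Leibniz rule

$$u_{\{m\}}(v\cdot w)=(u_{\{m\}}v)\cdot w+v\cdot(u_{\{m\}}w).\tag{6}$$

A *module* over it is a module over the commutative algebra with such operations satisfying (1), (3) and (6).

For $p\in\mathbb Z$, let

$$E_p(W)=\operatorname{span}\{a^1_{-1-k_1}\cdots a^r_{-1-k_r}w:\ a^i\in V,\ w\in W,\ k_i\ge0,\ k_1+\dots+k_r\ge p\}.$$

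We allow $r=0$, which changes nothing because $\mathbf 1_{-1}=\mathrm{id}$. These spaces decrease, and $E_p(W)=W$ for $p\le0$. Put

$$\operatorname{gr}W=\bigoplus_{p\ge0}E_p(W)/E_{p+1}(W),$$

and let $\sigma_p:E_p\to E_p/E_{p+1}$ be the projection. It is zero for $p<0$.

The main theorem is the following.

**Theorem A** (Li [Li, Theorem 2.12 and Proposition 2.13]). *For $a\in E_p(V)$, $w\in E_q(W)$ and $n\ge0$, the formulas*

$$\sigma_p(a)\cdot\sigma_q(w)=\sigma_{p+q}(a_{-1}w),\qquad \partial\sigma_p(a)=\sigma_{p+1}(Da),\qquad \sigma_p(a)_{\{n\}}\sigma_q(w)=\sigma_{p+q-n}(a_nw)$$

*are well defined. They make $\operatorname{gr}V$ an $\mathbb N$-graded vertex Poisson algebra with unit $\sigma_0(\mathbf 1)$, and $\operatorname{gr}W$ a module over it.*

Li's applications concern Zhu's spaces $C_n(W)=\operatorname{span}\{a_{-n}w: a\in V,\ w\in W\}$, for $n\ge2$ [Zh]. We reprove them as Theorems B and C in Section 3.

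### Previous proofs

The work in Theorem A lies in the estimates

$$a_nE_q(W)\subset E_{p+q-n-1}(W)\quad(n\in\mathbb Z),\qquad a_nE_q(W)\subset E_{p+q-n}(W)\quad(n\ge0),\tag{7}$$

where $a\in E_p(V)$. Li obtains them by three successive inductions:

1. He finds a recursive description of $E_q$ (Lemma 2.9).
2. He proves the case $p=0$ by induction on $q$ (Lemma 2.10).
3. He inducts on $p$, with four separate index estimates (Proposition 2.11).

He then treats the graded algebra and the graded module in Propositions 2.6 and 2.13.

This is the simplest earlier proof in full generality that I know. Yanagida's supersymmetric version [Ya] explicitly follows it, and Cao and Sun [CS] extend the construction to twisted modules. Arakawa [Ar] quotes the theorem and, for nonnegatively graded $V$, identifies the filtration with a reindexed increasing filtration. The books [Ro, AM] also treat this subject; I make no detailed comparison with them.

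### What is new

The contribution is the proof. It rests on the following description of the filtration:

> $\bigoplus_p t^{-p}E_p(V)$ is the vertex subalgebra generated by $V[t]$ in $V[t^{\pm1}]$, equipped with the vertex operators $Y(a,z/t)$.

Rees algebras and classical limits of vertex algebras are standard; see [FB, Chapter 16], [Ka, §4.3] and [DL, §3]. Normally one forms the Rees algebra after proving estimates such as (7). We form it first. Then (7) becomes a divisibility property that is visibly preserved by products, so it need only be checked on generators.

We use the same identities (1) and (2) as Li. However, we need no recursive description of $E_p$, no induction on filtration degrees and no index estimates. Algebras and modules are treated together. We also verify the classical limit directly, so no result on filtrations or deformations is quoted.

## 2. Proof of Theorem A

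### Rescaling

Extend all operations $\mathbb C[t^{\pm1}]$-linearly to $V[t^{\pm1}]$ and $W[t^{\pm1}]$, and put

$$u_{[n]}=t^{n+1}u_n,\qquad Tu=u_{[-2]}\mathbf 1=t^{-1}Du.$$

The $u_{[n]}$ are the modes of $Y(u,z/t)$. Identities (1)–(5) hold for $u_{[n]}$ and $T$, since the substitution multiplies all terms of each identity by the same power of $t$. In this section, (1)–(5) refer to the rescaled identities.

Let $\mathfrak g_+$ be the span of the operators $a_{[n]}$ with $a\in V[t]$ and $n\ge0$. Define $\mathfrak g_-$ in the same way with $n<0$. Set

$$M=\operatorname{span}\{x_1\cdots x_rw:\ r\ge0,\ x_i\in\mathfrak g_-,\ w\in W[t]\}.$$

This is a $\mathbb C[t]$-module stable under $\mathfrak g_-$. Write $R$ for $M$ in the case $W=V$. For $a^i\in V$, $w\in W$ and $j\ge0$,

$$a^1_{[-1-k_1]}\cdots a^r_{[-1-k_r]}\,t^jw=t^{\,j-(k_1+\dots+k_r)}\,a^1_{-1-k_1}\cdots a^r_{-1-k_r}w.$$

Comparing with the definition of $E_p$ gives

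$$M=\bigoplus_{p\in\mathbb Z}t^{-p}E_p(W),\qquad M/tM=\operatorname{gr}W,\qquad R/tR=\operatorname{gr}V.$$

Here the class of $t^{-p}w$ is $\sigma_p(w)$.

**Lemma 1.** *Every $u\in R$ satisfies*

$$u_{[n]}M\subset M\quad(n<0),\qquad u_{[n]}M\subset tM\quad(n\ge0).\tag{$*$}$$

*Proof.* *Elements of $V[t]$ satisfy $(*)$.* We must show that $\mathfrak g_+M\subset tM$. Because of the factor $t^{n+1}$, we have $\mathfrak g_+W[t]\subset tW[t]$ and $\mathfrak g_+V[t]\subset tV[t]$. The second inclusion and (1) give $[\mathfrak g_+,\mathfrak g_-]\subset t\mathfrak g_++t\mathfrak g_-$. Hence, for $y\in\mathfrak g_+$, $x_i\in\mathfrak g_-$ and $w\in W[t]$,

$$y\,x_1\cdots x_rw=x_1\cdots x_r\,yw+\sum_{i=1}^r x_1\cdots x_{i-1}[y,x_i]\,x_{i+1}\cdots x_rw\ \in\ tM$$

by induction on $r$.

*If $u$ and $v$ satisfy $(*)$, so does $u_{[m]}v$.* By (2), the operator $(u_{[m]}v)_{[n]}$ is a combination of the operators $u_{[m-i]}v_{[n+i]}$ and $v_{[m+n-i]}u_{[i]}$ with $i\ge0$. Each of them preserves $M$. If $n\ge0$, each has a factor of nonnegative index, and so maps $M$ into $tM$.

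Since $R$ is spanned by iterated products of elements of $V[t]$, the lemma follows. ∎

Read on each power of $t$, Lemma 1 is exactly (7). For $W=V$, it shows that $R$ is closed under all products, and hence under $T$. Thus $R$ is the vertex subalgebra generated by $V[t]$.

### Setting $t=0$

For $u\in R$, $w\in M$ and $n\ge0$, define

$$u\cdot w=u_{[-1]}w,\qquad \partial u=Tu,\qquad u_{\{n\}}w=t^{-1}u_{[n]}w.$$

By Lemma 1, these lie in $M$, $R$ and $M$ respectively. The operations are $\mathbb C[t]$-linear in each argument, so they descend to $R/tR$ and $M/tM$. On the elements $t^{-p}a$ and $t^{-q}w$ they give

$$t^{-(p+q)}a_{-1}w,\qquad t^{-(p+1)}Da,\qquad t^{-(p+q-n)}a_nw.$$

These are the formulas of Theorem A, and the last vanishes for large $n$. It remains to check the axioms.

*Differential algebra.* By Lemma 1, all modes $u_{[n]}$ with $u\in R$ and $n\ge0$ vanish modulo $t$. So (2) with $m=n=-1$ reduces to $(u\cdot v)\cdot w=u\cdot(v\cdot w)$, and (4) with $n=-1$ reduces to $u\cdot v=v\cdot u$. The vacuum acts as the identity, and $\partial$ is a derivation by (5).

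*Vertex Lie axioms.* For $m,n\ge0$, identities (1), (3) and (4) involve only modes of nonnegative index. Dividing them by $t^2$, $t$ and $t$ respectively gives the same identities for the operations $u_{\{n\}}$.

*Leibniz rule.* Take $m\ge0$ and $n=-1$ in (1), and divide by $t$:

$$u_{\{m\}}(v\cdot w)-v\cdot(u_{\{m\}}w)=(u_{\{m\}}v)\cdot w+t\sum_{i=0}^{m-1}\binom mi(u_{\{i\}}v)_{\{m-1-i\}}w.$$

Modulo $tM$, this is (6). Theorem A is proved. ∎

## 3. The applications

**Theorem B.** *Let $V$ and $W$ be arbitrary.*

1. *For $n\ge2$, we have $C_n(W)\subset E_{n-1}(W)$, and*
$$E_m(W)\subset C_n(W)\quad\text{whenever}\quad m>\binom{n-1}2.$$
*In particular, $E_1=C_2$, $E_2=C_3$ and $\bigcap_m E_m=\bigcap_n C_n$.*
2. *The subalgebra $V/C_2(V)$ generates $\operatorname{gr}V$ as a differential algebra, and $W/C_2(W)$ generates $\operatorname{gr}W$ over the commutative algebra $\operatorname{gr}V$.*
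3. *If $V/C_2(V)$ and $W/C_2(W)$ are finite-dimensional, so are all $W/E_m(W)$ and all $W/C_n(W)$.*

**Theorem C.** *Let $V$ be $\mathbb Z$-graded with weights bounded below, and let $U$ be a graded subspace. Consider the vectors*

$$u^1_{-n_1}\cdots u^r_{-n_r}\mathbf 1\qquad(r\ge0,\ u^i\in U,\ n_i\ge1).\tag{8}$$

1. *We have $V=U+C_2(V)$ if and only if the vectors (8) with $r\ge1$ and $n_1>\dots>n_r$ span $V$.*
2. *The image of $U$ generates the algebra $V/C_2(V)$ if and only if the vectors (8) span $V$. In that case it suffices to take the $u^i$ in any ordered homogeneous basis of $U$, with $n_1\ge\dots\ge n_r$ and with $u^i\ge u^{i+1}$ whenever $n_i=n_{i+1}$.*

The condition $r\ge1$ is needed for the "if" direction of C(1), as $V=\mathbb C$, $U=0$ shows.

These statements correspond to [Li, 3.5, 3.6, 4.2–4.5, 4.7, 4.8, 4.11], which extend results of Karel and Li [KL] and of Gaberdiel and Neitzke [GN]. For $n\geq 3$, Li's bound in B(1) is $m\ge(n-2)2^{n-2}$.

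Li uses two separate arguments: a doubling induction for the spaces $C_n$ (his 3.2–3.4), and an induction on partitions in $\operatorname{gr}V$ (his Lemma 4.1). Lemma 2 below replaces both. Its device for removing a repeated index comes from [GN]; see also [Bu, Mi, Li]. Here we induct on length and absorb unwanted modes into the final vector. This makes the procedure terminate in $W$ itself, even if $W$ is ungraded and $\bigcap E_p(W)\ne0$.

### A straightening lemma

We return to the original modes and write $a(k)=a_{-1-k}$. Identities (1) and (2) give

$$[a(k),b(l)]=\sum_{i\ge0}\binom{-1-k}{i}(a_ib)(k+l+1+i),\tag{9}$$

$$(a_{-1}b)(2k)=\sum_{i\ge0}a(i)\,b(2k-i)+\sum_{i<0}b(2k-i)\,a(i).\tag{10}$$

A *word* is an expression $a^1(k_1)\cdots a^r(k_r)w$ with $a^i\in V$, $k_i\in\mathbb Z$ and $w\in W$. Its *length* is $r$ and its *degree* is $\sum k_i$. Call it *strict* if $k_1>\dots>k_r\ge1$. Words of length $0$ are strict.

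**Lemma 2.** *Every word of degree $p$ is a linear combination of strict words of degree at least $p$. Hence the strict words of degree at least $p$ span $E_p(W)$.*

*Proof.* Induct on the length $r$, the case $r=0$ being trivial. By induction we may work modulo the span $N$ of the words of length $r-1$ and degree at least $p$. For words of length $r$ and degree $p$, two rules apply.

- The factors may be permuted modulo $N$, by (9).
- A word with some $k_i\le0$ lies in $N$. Indeed, move that factor to the right end and absorb it into $w$. This shortens the word without lowering its degree.

So we may assume that all $k_i\ge1$. If they are distinct, sort them. Otherwise move two factors $a(k)$, $b(k)$ with the same index to the right end, and apply (10). Its left side contributes an element of $N$, as do the terms with $i\le0$ or $i\ge2k$. Thus, modulo $N$, we may replace $a(k)b(k)$ by

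$$-\sum_{0<i<2k,\ i\ne k}a(i)\,b(2k-i).$$

Each resulting word has length $r$, degree $p$, positive indices and a strictly larger value of $\sum k_j^2$. Since $\sum k_j^2\le p^2$ for all such words, the procedure terminates. ∎

### Proof of Theorem B

The inclusion $C_n\subset E_{n-1}$ holds by definition, and $C_{n+1}\subset C_n$ follows from (3). A strict word of degree greater than $1+2+\dots+(n-2)=\binom{n-1}2$ has $k_1\ge n-1$, so it lies in $C_n(W)$. Lemma 2 now gives part 1.

Write $\bar a=\sigma_0(a)$ and $\bar w=\sigma_0(w)$. By part 1, these are the classes modulo $C_2$. By (3), we have $a(k)=(D^ka)_{-1}/k!$ for $k\ge0$. So, for a word of degree $p$ with all $k_i\ge0$, Theorem A gives

$$\sigma_p\bigl(a^1(k_1)\cdots a^r(k_r)w\bigr)=\frac{\partial^{k_1}\bar a^1}{k_1!}\cdots\frac{\partial^{k_r}\bar a^r}{k_r!}\cdot\bar w.\tag{11}$$

These elements span $E_p(W)/E_{p+1}(W)$, which proves part 2.

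By Lemma 2, the strict words suffice to span this quotient. Only finitely many strict index sequences have sum $p$, and (11) is multilinear in the $\bar a^i$ and $\bar w$. Under the hypotheses of part 3, each $E_p(W)/E_{p+1}(W)$ is therefore finite-dimensional. Hence so is each $W/E_m(W)$ and, by part 1, each $W/C_n(W)$. ∎

### Proof of Theorem C

Suppose the weights of $V$ are at least $c$. Then those of $C_n(V)$ are at least $2c+n-1$. We first note a consequence:

> If $K\subset V$ is a graded subspace and $E_p(V)\subset K+E_{p+1}(V)$ for all $p\ge0$, then $K=V$.

Indeed, $V=K+E_m(V)$ for all $m$, so $V=K+C_n(V)$ for all $n$ by B(1). Project onto any fixed weight space and take $n$ large.

*Part 1.* Suppose $V=U+C_2(V)$. By Lemma 2 and (11), $\operatorname{gr}V$ is spanned by the symbols of the strict words in which all $a^i$ and $w$ lie in $U$. The span of these words is graded, so it equals $V$. Writing $w=w_{-1}\mathbf 1$ puts them in the required form.

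Conversely, a vector (8) with $r\ge1$ and $n_1>\dots>n_r$ lies in $U$ if $n_1=1$, and in $C_2(V)$ otherwise.

*Part 2.* Suppose the image of $U$ generates $V/C_2(V)$. By B(2), the commutative algebra $\operatorname{gr}V$ is generated by the $\partial^k\bar u$, with $k\ge0$ and $u$ in the chosen basis. It is therefore spanned by the ordered monomials in these elements. By (11), these monomials are nonzero multiples of the symbols of the ordered vectors (8). The span of those vectors is graded, so it equals $V$.

Conversely, a vector (8) with some $n_i\ge2$ lies in $E_1(V)=C_2(V)$. Every other vector (8) has class $\bar u^1\cdots\bar u^r$. So if the vectors (8) span $V$, the image of $U$ generates $V/C_2(V)$. ∎
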